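\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal{N})}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\DeclareMathOperator{\dens}{dens}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Daugavet property for vector-valued Lipschitz functions]{The Daugavet property for vector-valued Lipschitz functions: sharp form and arbitrary domains}
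\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Daugavet property of $\Lip(M,X)$ and $\F(M)\pten X$ for a metric space $M$ and a Banach space $X$. We obtain three results.
\begin{enumerate}
\item If $M$ is length, then $\Lip(M,X)$ has the perfect Daugavet property for countable families and, when $X$ is separable, for all families of cardinality less than $\cofN$. Both bounds are optimal.
\item For every complete $M$ and every $X$, we characterise the Daugavet property of both spaces by a condition at the strongly exposed molecules of $\F(M)$. In particular, it forces $M$ to be length or $X$ to have the Daugavet property.
\item This necessary condition is not sufficient, even if $M$ has three points. We give a metric description of the spaces $M$ for which it is sufficient.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Medina and Rueda Zoca proved in \cite[Theorem 1]{mrz} that $\Lip(M,X)$ has the Daugavet property for every complete length space $M$ and every Banach space $X$. Their theorem raises two questions. The first is how strong a form of the Daugavet property the length condition yields. The second is what happens when $M$ is not length. We answer the first with optimal bounds, and the second with a characterisation valid for all pairs $(M,X)$.

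\subsection{Motivation and background}

A Banach space $E$ has the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $E$. By \cite{kssw}, this means that for every $y\in S_E$ and $\ep>0$, each slice of $B_E$ contains a point $x$ with $\|y+x\|>2-\ep$. For complete $M$, the scalar space $\Lip(M)$ has this property exactly when $M$ is length, and so does its predual $\F(M)$ \cite{ikw,gpr}. The vector-valued case was treated under extension hypotheses in \cite{gpr,rueda} before the general result of \cite{mrz}.

Avil\'es, Langemets, Mart\'in and Rueda Zoca \cite{almr} have recently introduced a scale of stronger properties. Given a cardinal $\kappa$, the space $E$ has the \emph{$\kappa$-perfect Daugavet property} if, for every $A\subseteq S_E$ with $|A|\leq\kappa$, each slice of $B_E$ contains a point $x$ with $\|y+x\|=2$ for all $y\in A$. They show that the scalar space $\Lip(M)$ has the $\omega$-perfect Daugavet property if $M$ is a complete length space \cite[Theorem 10.1]{almr}. They also observe that the first cardinal at which $L_\infty[0,1]=\Lip([0,1])$ fails the property is $\cofN$, the cofinality of the ideal of Lebesgue null sets. Our first result contains both \cite[Theorem 1]{mrz} and \cite[Theorem 10.1]{almr}, and shows that no length space is worse than the interval.

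\begin{Theorem}\label{main:length}
Let $M$ be a length space, $X$ a Banach space and $Y$ a subspace of $\Lip(M,X)$. Suppose that
\begin{enumerate}
\item[(a)] $Y$ is separable, or
\item[(b)] $X$ is separable and $\dens(Y)<\cofN$.
\end{enumerate}
Then every $g\in\Lip(M,X)$ with $\|g\|<1$ is the weak limit of a sequence $(g_i)$ of norm-one elements such that
\[
\|f+g_i\|=\|f\|+1\qquad\text{for all }f\in Y\text{ and }i\in\N.
\]
Consequently, $\Lip(M,X)$ has the $\omega$-perfect Daugavet property and, if $X$ is separable, the $\kappa$-perfect Daugavet property for every $\kappa<\cofN$.
\end{Theorem}

Neither bound can be raised (Example \ref{ex:sharp}). Recall that $\omega_1\leq\cofN\leq\mathfrak c$. Under the continuum hypothesis (b) is contained in (a), while under Martin's axiom it covers every density below $\mathfrak c$. All our proofs are in ZFC.

We turn to general domains. Call a pair $(x,y)$ of distinct points of $M$ a \emph{gap} if, for some $c>0$,
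\[
d(x,z)+d(z,y)-d(x,y)\geq c\min\{d(x,z),d(z,y)\}\qquad(z\in M).
\]
These are the pairs failing property (Z) of \cite{ikw}. They are exactly the pairs whose molecule $m_{xy}$ is a strongly exposed point of $B_{\F(M)}$ \cite[Theorem 5.4]{gpr}. A complete metric space is length if and only if it has no gaps \cite{am}. Our second result localises the Daugavet property at the gaps. It uses the Daugavet centres of Bosenko and Kadets, recalled in Definition \ref{def:centre}.

\begin{Theorem}\label{main:char}
Let $M$ be a complete metric space and $X$ a Banach space.
\begin{enumerate}
\item $\Lip(M,X)$ has the Daugavet property if and only if, for every gap $(x,y)$, the operator
\[
E_{xy}\colon\Lip(M,X)\to X,\qquad E_{xy}f=\frac{f(x)-f(y)}{d(x,y)},
\]
is a Daugavet centre.
\item $\F(M)\pten X$ has the Daugavet property if and only if, for every gap $(x,y)$, the operator $J_{xy}\colon X\to\F(M)\pten X$, $J_{xy}v=m_{xy}\otimes v$, is a Daugavet centre.
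\end{enumerate}
\end{Theorem}

For length spaces the conditions are void, and we recover \cite[Theorem 1]{mrz}. In general they imply that $M$ is length or $X$ has the Daugavet property (Corollary \ref{cor:necessary}). One would like this alternative to be sufficient too. For general tensor products one Daugavet factor is not enough \cite{kkw,llr}, and Hamad \cite{hamad} has shown that even two are not. Our last result decides the matter when one factor comes from a metric space. Call a pair $(x,y)$ a \emph{bridge} if there is $A\subseteq M$ with $x\in A$, $y\notin A$ and
\[
d(p,q)=d(p,x)+d(x,y)+d(y,q)\qquad(p\in A,\ q\in M\setminus A).
\]

\begin{Theorem}\label{main:bridge}
For a complete metric space $M$ the following are equivalent.
\begin{enumerate}
\item Every gap of $M$ is a bridge.
\item $\Lip(M,X)$ has the Daugavet property whenever $X$ has it.
\item $\F(M)\pten X$ has the Daugavet property whenever $X$ has it.
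\end{enumerate}
\end{Theorem}

Condition (1) holds for length spaces and for closed subsets of $\R$. It fails for the three vertices of an equilateral triangle (Example \ref{ex:triangle}).

Section \ref{sec:glue} contains the perturbation technique. Theorems \ref{main:length}, \ref{main:char} and \ref{main:bridge} are proved in Sections \ref{sec:length}, \ref{sec:char} and \ref{sec:bridge}, respectively.

\subsection{Terminology}

Banach spaces are real and non-zero. Metric spaces have at least two points and a base point $0$. We write $B_E$ and $S_E$ for the unit ball and sphere of $E$, and $\dens(E)$ for its density character. A \emph{slice} of $B_E$ is a non-empty intersection of $B_E$ with an open half-space. Balls $B(p,r)$ are closed. A set is \emph{$\rho$-separated} if its distinct points are at distance at least $\rho$.

The Lipschitz constant of a map $f$ is denoted by $\|f\|$. It is the norm of the space $\Lip(M,X)$ of Lipschitz maps $M\to X$ vanishing at $0$. For $p\neq q$ we put
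\[
f[p,q]=\frac{f(p)-f(q)}{d(p,q)},\qquad m_{pq}=\frac{\delta_p-\delta_q}{d(p,q)}.
\]
Here $\delta_p\in\Lip(M)^*$ is evaluation at $p$, and $\F(M)$ is the closed span of these functionals. We use the isometric identifications $\Lip(M,X)=L(\F(M),X)$ and $\Lip(M,X^*)=(\F(M)\pten X)^*$, under which $f(m_{pq})=f[p,q]$; see \cite{ryan} for tensor products. If $u\in\Lip(M)$ and $v\in X$, then $u\otimes v$ is the map $p\mapsto u(p)v$.

An \emph{arc} is a $1$-Lipschitz map $\gamma\colon[a,b]\to M$ with $a<b$. The space $M$ is \emph{length} if any two distinct points $x,y$ are joined by arcs with $b-a$ arbitrarily close to $d(x,y)$. A Lipschitz map $f$ is \emph{local} if
\[
\sup\{\|f[p,q]\|:0<d(p,q)<\rho\}=\|f\|\qquad\text{for all }\rho>0.
\]
Subdividing arcs shows that every Lipschitz map on a length space is local.

\begin{definition}[\cite{bk}]\label{def:centre}
A norm-one operator $T\colon E\to F$ is a \emph{Daugavet centre} if $\|T+T'\|=1+\|T'\|$ for all rank-one $T'\colon E\to F$. Equivalently, for every $y\in S_F$ and $\ep>0$, each slice of $B_E$ contains a point $x$ with $\|y+Tx\|>2-\ep$.
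\end{definition}

We only use the formulation by slices.

\section{Gluing Lipschitz functions}\label{sec:glue}

In \cite{mrz} a function is flattened near a point and a bump is then inserted there. We follow this scheme, but we need to insert many bumps at once, and later bumps may fall inside earlier ones. For this we use a logarithmic cut-off, a classical device (compare \cite{kalton}).

\begin{lemma}\label{lem:glue}
Let $M$ be a metric space, $Z$ a Banach space, $K\geq4$, $r>0$, and let $P\subseteq M$ be $K^2r$-separated. Let $G$ and $H_p$, $p\in P$, be $L$-Lipschitz maps from $M$ to $Z$ with $H_p(p)=G(p)$. Let $\chi(t)$ be $1$ for $t\leq r$, $1-\log(t/r)/\log K$ for $r\leq t\leq Kr$, and $0$ for $t\geq Kr$. Then
\[
\widetilde G=G+\sum_{p\in P}\chi(d(\cdot,p))\,(H_p-G)
\]
agrees with $H_p$ on $B(p,r)$ and satisfies
\[
\sup_{x\in M}\|\widetilde G(x)-G(x)\|\leq2LKr,\qquad\|\widetilde G\|\leq L\Big(1+\frac4{\log K}\Big).
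\]
\end{lemma}

\begin{proof}
The balls $B(p,Kr)$ are pairwise disjoint and $\|H_p(x)-G(x)\|\leq2Ld(x,p)$. This gives everything except the Lipschitz estimate.

Let $x,y\in M$. If they lie in two different balls $B(p,Kr)$, then $d(x,y)\geq(K-2)Kr$, and so
\[
\|\widetilde G(y)-\widetilde G(x)\|\leq Ld(x,y)+4LKr\leq L\Big(1+\frac4{K-2}\Big)d(x,y).
\]
This suffices because $K-2\geq\log K$. Otherwise at most one $p\in P$ contributes to the sum at $x$ and $y$. Say $s=d(x,p)\leq t=d(y,p)$. Then
\begin{align*}
\widetilde G(y)-\widetilde G(x)={}&(1-\chi(t))(G(y)-G(x))+\chi(t)(H_p(y)-H_p(x))\\
&+(\chi(t)-\chi(s))(H_p(x)-G(x)).
\end{align*}
The first two terms together have norm at most $Ld(x,y)$. Since $|\chi'(\tau)|\leq1/(\tau\log K)$, the third has norm at most $2Ls|\chi(t)-\chi(s)|\leq2L(t-s)/\log K\leq 2Ld(x,y)/\log K$.
\end{proof}

We now iterate the lemma. The approximating maps $g_i$ are built simultaneously, as the coordinates of a single map. This gives weak convergence without any disjointness of supports.

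\begin{proposition}\label{prop:insert}
Let $M$ be a metric space and $X$ a Banach space. For $n\in\N$ let $K_n\geq4$, $r_n>0$, $z_n\in S_X$ and $i_n\in\N$, and let $P_n\subseteq M$ be $K_n^2r_n$-separated. Assume that
\begin{equation}\label{eq:scales}
\sum_n\frac1{\log K_n}<\infty\qquad\text{and}\qquad K_{n+1}r_{n+1}\leq2^{-n}r_n\quad(n\in\N).
\end{equation}
Then for every $g\in\Lip(M,X)$ with $\|g\|<1$ there are a sequence $(g_i)$ in $B_{\Lip(M,X)}$ converging weakly to $g$ and numbers $\ep_n\to0$ such that
\[
\|g_{i_n}[q,p]-z_n\|\leq\ep_n\qquad\text{whenever }p\in P_n\text{ and }r_n/2\leq d(p,q)\leq r_n.
\]
\end{proposition}

\begin{proof}
Put $L_n=\prod_{m\geq n}(1+4/\log K_m)^{-1}$. These numbers increase to $1$, so $L_{n_0}\geq\|g\|$ for some $n_0$. Let $Z$ be the Banach space of sequences $(x_i)_{i\geq0}$ in $X$ for which the norm
\[
\max\Big\{\sup_{i\geq0}\|x_i\|,\ \frac12\sum_{i\geq1}\|x_i-x_0\|\Big\}
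\]
is finite. We construct maps $G_n\colon M\to Z$, $n\geq n_0$, with $\|G_n\|\leq L_n$ and with $0$-th coordinate $g$.

Start with $G_{n_0}=(g,g,\dots)$. Given $G_n$ and $p\in P_n$, define
\[
H_p(x)=G_n(p)+(w_i(x))_{i\geq0},\qquad w_i(x)=\begin{cases}L_nd(x,p)z_n&\text{if }i=i_n,\\ g(x)-g(p)&\text{if }i\neq i_n.\end{cases}
\]
Then $H_p(p)=G_n(p)$, the $0$-th coordinate of $H_p$ is $g$, and
\[
\|H_p\|\leq\max\{\|g\|,L_n,\tfrac12(\|g\|+L_n)\}=L_n.
\]
Lemma \ref{lem:glue} now yields $G_{n+1}$. It has $0$-th coordinate $g$ and $\|G_{n+1}\|\leq L_n(1+4/\log K_n)=L_{n+1}$.

The uniform distance from $G_{n+1}$ to $G_n$ is at most $2K_nr_n$. By \eqref{eq:scales}, the maps $G_n$ converge uniformly to a $1$-Lipschitz map $G$, and
\begin{equation}\label{eq:tail}
\sup_{x\in M}\|G(x)-G_{n+1}(x)\|\leq2\sum_{m>n}K_mr_m\leq2^{2-n}r_n.
\end{equation}
Let $g_i$ be the $i$-th coordinate of $G-G(0)$. Then $g_0=g$, $\|g_i\|\leq1$, and $\sum_{i\geq1}\|(g_i-g)[x,y]\|\leq2$ for all $x\neq y$. Hence every finite sum $\sum\pm(g_i-g)$ has norm at most $2$. It follows that $\sum_i|\varphi(g_i-g)|\leq2\|\varphi\|$ for all $\varphi\in\Lip(M,X)^*$, so $g_i\to g$ weakly.

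Finally, let $n\geq n_0$, $p\in P_n$ and $r_n/2\leq d(p,q)\leq r_n$. The $i_n$-th coordinate of $G_{n+1}[q,p]=H_p[q,p]$ is $L_nz_n$. By \eqref{eq:tail} we may take $\ep_n=1-L_n+2^{4-n}$. For $n<n_0$ take $\ep_n=2$.
\end{proof}

\section{Perfect Daugavet property in $\Lip(M,X)$}\label{sec:length}

We begin with countable families, where only locality matters. For a single scalar function, the approximate version of the next result is \cite[Theorem 1.4]{hop}; see also \cite{jrz}.

\begin{theorem}\label{thm:local}
Let $M$ be a metric space, $X$ a Banach space and $\mathcal A\neq\emptyset$ a countable set of non-zero local elements of $\Lip(M,X)$. Every $g\in\Lip(M,X)$ with $\|g\|<1$ is the weak limit of a sequence $(g_i)$ in $S_{\Lip(M,X)}$ with $\|f+g_i\|=\|f\|+1$ for all $f\in\mathcal A$ and $i\in\N$.
\end{theorem}

\begin{proof}
Let $(f_n,i_n)_n$ list each element of $\mathcal A\times\N$ infinitely often, and put $K_n=4^{n^2}$. By locality we can recursively choose $p_n\neq q_n$ such that $\|f_n[q_n,p_n]\|>(1-1/n)\|f_n\|$ and $r_n=d(p_n,q_n)$ satisfies \eqref{eq:scales}. Apply Proposition \ref{prop:insert} with $P_n=\{p_n\}$ and $z_n=f_n[q_n,p_n]/\|f_n[q_n,p_n]\|$. We obtain
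\[
\|f_n+g_{i_n}\|\geq\|(f_n+g_{i_n})[q_n,p_n]\|\geq(1-1/n)\|f_n\|+1-\ep_n.
\]
Letting $n\to\infty$ along the indices with $(f_n,i_n)=(f,i)$ gives $\|f+g_i\|=\|f\|+1$. This forces $\|g_i\|=1$.
\end{proof}

For an uncountable family we cannot devote one step to each function. Instead, each step will offer infinitely many sets $P_n$, and each function will reject only a bounded number of them. The following form of Bartoszy\'nski's characterisation of $\cofN$ then selects one set at each step; see \cite{bar} and \cite[Section 5]{blass}.

\begin{theorem}[Bartoszy\'nski]\label{thm:slalom}
Let $b\colon\N\to\N$ tend to infinity. Let $\mathcal S$ be a family of fewer than $\cofN$ sequences $(S(n))_n$ of subsets of $\N$ with $|S(n)|\leq b(n)$. Then there is $h\colon\N\to\N$ such that, for each $S\in\mathcal S$, we have $h(n)\notin S(n)$ for infinitely many $n$.
\end{theorem}

This strategy, together with the use of independent sets in Lemma \ref{lem:hit}, is modelled on the computation of the density of the measure algebra in \cite{ckp}. To carry it out we first reduce a length space, of any density, to well separated arcs.

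An arc $\gamma\colon[a,b]\to M$ is \emph{$\lambda$-steep} for $f$ if $\|f(\gamma(b))-f(\gamma(a))\|>\lambda(b-a)$. A family of arcs is \emph{$\rho$-separated} if the images of its distinct members are at distance at least $\rho$. It is \emph{$\sigma$-separated} if it is a countable union of families, each of which is $\rho$-separated for some $\rho>0$. Allowing empty pieces, we can then write it as $\bigcup_k\Gamma_k$ with $\Gamma_k$ being $1/k$-separated.

\begin{lemma}\label{lem:arcs}
Every length space $M$ has a $\sigma$-separated family $\Gamma$ of arcs with the following property. If $f$ is a Lipschitz map from $M$ to a Banach space and $0\leq\lambda<\|f\|$, then some arc of $\Gamma$ is $\lambda$-steep for $f$.
\end{lemma}

\begin{proof}
For $x\neq y$ and $n\in\N$ fix an arc $\gamma_{x,y,n}$ from $x$ to $y$ whose domain has length less than $(1+1/n)d(x,y)$. Call $A\subseteq M$ \emph{saturated} if it contains the values at rational parameters of all $\gamma_{x,y,n}$ with $x,y\in A$. These arcs then lie in $\overline A$. Every set $C$ is contained in a smallest saturated set, which has cardinality at most $\max\{|C|,\omega\}$.

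We prove by induction on $|A|$ that every saturated $A$ has a $\sigma$-separated family $\Gamma(A)$ of arcs in $\overline A$ which contains a $\lambda$-steep arc for $f$ whenever $0\leq\lambda<\|f|_A\|$. The case $A=M$ is the lemma. If $A$ is countable, take all $\gamma_{x,y,n}$ with $x,y\in A$.

Let $\kappa=|A|$ be uncountable and write $A=\{a_\xi:\xi<\kappa\}$. Let $A_\xi$ be the smallest saturated set containing $\{a_\zeta:\zeta<\xi\}$. These sets increase to $A$ and have cardinality less than $\kappa$. Moreover $A_0=\emptyset$, and $A_\xi=\bigcup_{\zeta<\xi}A_\zeta$ at limit ordinals. By the inductive hypothesis we have families $\Gamma(A_{\xi+1})=\bigcup_k\Gamma_k^\xi$ with $\Gamma_k^\xi$ being $1/k$-separated.

For $k,m\in\N$ and rationals $s<t$, let $\Gamma_{k,m,s,t}$ consist of the restrictions $\gamma|_{[s,t]}$ for which there is $\xi<\kappa$ such that $\gamma\in\Gamma_k^\xi$, the domain of $\gamma$ contains $[s,t]$, and $\gamma([s,t])$ is at distance at least $1/m$ from $A_\xi$. Distinct members coming from the same $\xi$ are at distance at least $1/k$. Members coming from $\xi<\xi'$ are at distance at least $1/m$, because the first lies in $\overline{A_{\xi'}}$. So the union $\Gamma(A)$ of these countably many families is $\sigma$-separated.

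Let $0\leq\lambda<\|f|_A\|$. The least ordinal $\zeta$ such that $f$ is not $\lambda$-Lipschitz on $A_\zeta$ is a successor $\xi+1$. Take a $\lambda$-steep arc $\gamma\colon[a,b]\to M$ in $\Gamma(A_{\xi+1})$, and put $F=\gamma^{-1}(\overline{A_\xi})$. The map $f\circ\gamma$ is $\lambda$-Lipschitz on $F$. Hence, if $F\neq\emptyset$, the restriction of $\gamma$ to $[a,\min F]$ or to $[\max F,b]$ is $\lambda$-steep. Whether or not $F$ is empty, a slight shrinking gives rationals $s<t$ with $[s,t]\cap F=\emptyset$ and $\gamma|_{[s,t]}$ still $\lambda$-steep. By compactness $\gamma([s,t])$ is at positive distance from $A_\xi$, so $\gamma|_{[s,t]}\in\Gamma(A)$.
\end{proof}

Next we choose points along one arc $\gamma\colon[a,b]\to M$. Put $D=d(\gamma(a),\gamma(b))$. For $s\in[0,D]$ let $t(s)$ be the least $t$ with $d(\gamma(a),\gamma(t))=s$, and let $\widetilde\gamma(s)=\gamma(t(s))$. The function $t(\cdot)$ is increasing, and
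\begin{equation}\label{eq:expand}
s'-s\leq d(\widetilde\gamma(s),\widetilde\gamma(s'))\leq t(s')-t(s)\qquad(0\leq s\leq s'\leq D).
\end{equation}
In particular, for integers $R,\nu\geq2$ the set
\[
P(\gamma,R,\nu)=\{\widetilde\gamma(jR^{1-\nu}):j=0,1,2,\dots,\ jR^{1-\nu}\leq D\}
\]
is $R^{1-\nu}$-separated.

\begin{lemma}\label{lem:hit}
Let $\gamma$ and $D$ be as above, let $0<\ep<1/16$, and let $u\colon M\to\R$ be $1$-Lipschitz with $u(\gamma(b))-u(\gamma(a))>(1-\ep)(b-a)$. Let $R\geq\max\{2,2/D\}$ be an integer. Then for all but at most $R-1$ integers $\nu\geq2$ there are $p\in P(\gamma,R,\nu)$ and $q\in M$ with
\[
R^{-\nu}\leq d(p,q)\leq2R^{-\nu}\qquad\text{and}\qquad u[q,p]\geq1-16\ep.
\]
\end{lemma}

\begin{proof}
Note that $D>(1-\ep)(b-a)$. The functions $t(s)-s$ and $t(s)-u(\widetilde\gamma(s))$ are non-decreasing on $[0,D]$, and each has total increment less than $\ep(b-a)<2\ep D$. So their sum $V$ satisfies $V(D)-V(0)<4\ep D$.

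The \emph{intervals of level $\nu$} are the intervals $[jR^{1-\nu},jR^{1-\nu}+R^{-\nu}]$ contained in $[0,D]$. Call an interval \emph{heavy} if the increment of $V$ on it exceeds $16\ep$ times its length. Suppose that, for $R$ different levels $\nu\geq2$, all intervals are heavy. Let $U$ be the union of these intervals.

The cells $[j/R,(j+1)/R]$ contained in $[0,D]$ have total length at least $D/2$. Within such a cell, $U$ contains almost every point whose base-$R$ expansion has the digit $0$ in one of the $R$ chosen positions. Digits are independent, so $U$ fills a proportion at least $1-(1-1/R)^R>1/2$ of the cell. Thus $U$ has measure at least $D/4$. Any two of our intervals are nested or non-overlapping, so $U$ is a finite union of non-overlapping heavy intervals. Hence $V(D)-V(0)>4\ep D$, a contradiction.

Therefore, for all but at most $R-1$ levels $\nu$, some interval $[s,s+\ell]$ of level $\nu$ is not heavy, where $\ell=R^{-\nu}$. Put $p=\widetilde\gamma(s)$, $q=\widetilde\gamma(s+\ell)$ and $\tau=t(s+\ell)-t(s)$. Both $\tau-\ell$ and $\tau-(u(q)-u(p))$ are at most $16\ep\ell$. By \eqref{eq:expand} we get $\ell\leq d(p,q)\leq\tau\leq2\ell$ and $u(q)-u(p)\geq(1-16\ep)\tau\geq(1-16\ep)d(p,q)$.
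\end{proof}

\begin{proof}[Proof of Theorem \ref{main:length}]
We may assume that $Y\neq\{0\}$. In case (a), apply Theorem \ref{thm:local} to a countable dense subset of $Y\setminus\{0\}$. So assume (b). Fix a dense set $\mathcal A\subseteq S_Y$ with $|\mathcal A|<\cofN$, a dense sequence $(v_m)$ in $S_X$, and the family $\Gamma=\bigcup_k\Gamma_k$ of Lemma \ref{lem:arcs}, with $\Gamma_k$ being $1/k$-separated.

\emph{Step 1: the available sets.} Partition $\N$ into infinite sets $I(i,k,m)$, $i,k,m\in\N$. For $n\in I(i,k,m)$ write $i(n)=i$, $k(n)=k$ and $m(n)=m$. Put $K(n)=4^{n^2}$ and $R(n)=2K(n)^2$. Enumerate $\N\times\N$ as $(n_l,j_l)_{l\in\N}$. By recursion on $l$, choose integers $\nu(n_l,j_l)\geq2$ so large that the numbers $r(n,j)=2R(n)^{-\nu(n,j)}$ satisfy
\begin{equation}\label{eq:menu}
K(n_{l+1})\,r(n_{l+1},j_{l+1})\leq2^{-l}r(n_l,j_l),\qquad K(n)^2r(n,j)\leq1/k(n).
\end{equation}
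In particular $j\mapsto\nu(n,j)$ is injective for each $n$. Since $K(n)^2r(n,j)=R(n)^{1-\nu(n,j)}$, the set
\[
P(n,j)=\bigcup_{\gamma\in\Gamma_{k(n)}}P(\gamma,R(n),\nu(n,j))
\]
is $K(n)^2r(n,j)$-separated.

\emph{Step 2: the rejected sets.} Fix $f\in\mathcal A$ and a rational $\ep\in(0,1/16)$. Choose $k=k_{f,\ep}$ and an arc $\gamma\in\Gamma_k$ which is $(1-\ep)$-steep for $f$. Choose $x^*=x^*_{f,\ep}\in S_{X^*}$ such that $u=x^*\circ f$ satisfies the hypothesis of Lemma \ref{lem:hit}, and $m=m_{f,\ep}$ with $x^*(v_m)>1-\ep$. Let $D>0$ be the distance between the endpoints of $\gamma$. If $k(n)=k$ and $R(n)\geq2/D$, let $S_{f,\ep}(n)$ be the set of those $j$ for which there are no $p,q$ with
\begin{equation}\label{eq:good}
p\in P(n,j),\qquad \tfrac12r(n,j)\leq d(p,q)\leq r(n,j),\qquad x^*(f[q,p])\geq1-16\ep.
\end{equation}
For the other $n$ put $S_{f,\ep}(n)=\emptyset$. By Lemma \ref{lem:hit}, $|S_{f,\ep}(n)|<R(n)$ for all $n$.

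\emph{Step 3: the selection.} There are fewer than $\cofN$ pairs $(f,\ep)$. Apply Theorem \ref{thm:slalom} separately on each set $I(i,k,m)$. We get $h\colon\N\to\N$ such that, for all $f,\ep,i,k,m$, infinitely many $n\in I(i,k,m)$ satisfy $h(n)\notin S_{f,\ep}(n)$.

Arrange the pairs $(n,h(n))$ in the order in which they occur in $(n_l,j_l)_l$. Each $n$ occurs exactly once, and the first inequality in \eqref{eq:menu} passes to subsequences. So in this order the data
\[
K(n),\quad r(n,h(n)),\quad v_{m(n)},\quad i(n),\quad P(n,h(n))
\]
satisfy the hypotheses of Proposition \ref{prop:insert}. Let $(g_i)$ be the resulting sequence, which converges weakly to $g$.

Fix $i$, $f$ and $\ep$. For infinitely many $n\in I(i,k_{f,\ep},m_{f,\ep})$ there are $p,q$ satisfying \eqref{eq:good} with $j=h(n)$. Along these $n$, the vectors $g_i[q,p]$ tend to $v_{m_{f,\ep}}$. Applying $x^*_{f,\ep}$ we obtain
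\[
\|tf+g_i\|\geq t(1-16\ep)+1-\ep\qquad(t\geq0).
\]
Since $\ep$ is arbitrary, $\|tf+g_i\|=t+1$. The conclusion follows from the density of $\mathcal A$ in $S_Y$.

For the last assertion of the theorem, note that every slice is relatively weakly open and contains a point of norm less than $1$.
\end{proof}

Both bounds are reached on the interval, and the failure is not only a failure of exactness.

\begin{example}\label{ex:sharp}
Let $M=[0,1]$.

(a) Let $X=\ell_2(\omega_1)$ and $f_\alpha(t)=te_\alpha$ for $\alpha<\omega_1$. Any $g\in B_{\Lip(M,X)}$ has separable range, so this range is orthogonal to some $e_\alpha$. Then $\|f_\alpha+g\|\leq\sqrt2$. Thus $\Lip(M,X)$ fails the $\omega_1$-perfect Daugavet property.

(b) Let $X=\R$; this case is known from \cite{almr}. By \cite{ckp} there is a family of $\cofN$ sets of positive measure such that every set of positive measure contains one of them up to a null set. For each set $A$ in the family let $f_A(t)=\int_0^t1_A$. If $\|g\|\leq1$, then $g'\geq0$ or $g'\leq0$ almost everywhere on one of these sets $A$. So $\|g-f_A\|\leq1$ or $\|g+f_A\|\leq1$.
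\end{example}

\section{Daugavet property for arbitrary domains}\label{sec:char}

Local maps are taken care of by Theorem \ref{thm:local}. We now show that every other map almost attains its norm at a gap. For compact $M$ see \cite[Lemma 3.13]{cgmr}. For complete $M$ and scalar functions, Veeorg proved this with denting molecules in place of strongly exposed ones \cite[Section 2]{veeorg}.

We use Ekeland's principle \cite{ekeland} in the following form. If $\Phi$ is continuous and bounded above on a complete metric space $(C,\rho)$, $w_0\in C$ and $c>0$, then there is $w\in C$ with $\Phi(w)\geq\Phi(w_0)$ and $\Phi(w')\leq\Phi(w)+c\rho(w,w')$ for all $w'\in C$.

\begin{lemma}\label{lem:gap}
Let $M$ be complete and let $f\in S_{\Lip(M,X)}$ be non-local. For every $\ep>0$ there is a gap $(x,y)$ with $\|f[x,y]\|>1-\ep$.
\end{lemma}

\begin{proof}
There are $\rho>0$ and $0\leq L<1$ such that $\|f[p,q]\|\leq L$ whenever $0<d(p,q)<\rho$. Fix $\lambda$ with $\max\{L,1-\ep\}<\lambda<1$, and put $c=(\lambda-L)/2$ and
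\[
\Phi(p,q)=\|f(p)-f(q)\|-\lambda d(p,q),\qquad D=\inf\{d(p,q):\Phi(p,q)>0\}.
\]
The set $C=\{(p,q):d(p,q)\leq D+\rho/4\}$ is complete for the sum metric. On $C$ the function $\Phi$ is continuous, bounded above and somewhere positive. By Ekeland's principle there is $(x,y)\in C$ with $\Phi(x,y)>0$ and
\begin{equation}\label{eq:ekeland}
\Phi(p,q)\leq\Phi(x,y)+c\,(d(p,x)+d(q,y))\qquad((p,q)\in C).
\end{equation}
Then $x\neq y$ and $\|f[x,y]\|>\lambda>1-\ep$.

Suppose that $(x,y)$ is not a gap, and fix $0<\eta<\min\{c,1/2,\Phi(x,y)/d(x,y)\}$. There is $z$ with
\[
d(x,z)+d(z,y)-d(x,y)<\eta\min\{d(x,z),d(z,y)\}.
\]
By symmetry we may assume that $s=d(x,z)\leq d(z,y)$. Then $0<s\leq d(z,y)<d(x,y)-s/2$, so $(z,y)\in C$. Also,
\begin{equation}\label{eq:split}
\Phi(x,z)+\Phi(z,y)\geq\Phi(x,y)-\eta s>0.
\end{equation}
If $s<\rho$, then $\Phi(x,z)\leq-2cs$. By \eqref{eq:split}, $\Phi(z,y)>\Phi(x,y)+cs$, which contradicts \eqref{eq:ekeland}. If $s\geq\rho$, then $d(x,z)\leq d(z,y)<D$. So $\Phi(x,z)\leq0$ and $\Phi(z,y)\leq0$, which contradicts \eqref{eq:split}.
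\end{proof}

By \cite[Theorem 5.4]{gpr}, every gap $(x,y)$ has an \emph{exposing function}. This is a function $u\in S_{\Lip(M)}$ with $u[x,y]=1$ such that for each $r>0$ there is $\alpha\in(0,1)$ with
\begin{equation}\label{eq:expose}
u[p,q]>1-\alpha\quad\Longrightarrow\quad\|m_{pq}-m_{xy}\|<r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main:char}]
Throughout, $0<\ep<1$.

\emph{Necessity in (1).} Let $(x,y)$ be a gap with exposing function $u$, and take $\alpha<\ep$ satisfying \eqref{eq:expose} for $r=\ep$. Let $z\in S_X$, put $f=u\otimes z$, and let $S$ be a slice of $B_{\Lip(M,X)}$. By the Daugavet property there are $g\in S$ and $p\neq q$ with $\|(f+g)[p,q]\|>2-\alpha$. Exchanging $p$ and $q$ if necessary, we have $u[p,q]>1-\alpha$. Hence
\[
\|z+E_{xy}g\|=\|(f+g)(m_{xy})\|\geq\|(f+g)(m_{pq})\|-2\ep>2-3\ep.
\]

\emph{Sufficiency in (1).} Let $f\in S_{\Lip(M,X)}$ and let $S$ be a slice. If $f$ is local, Theorem \ref{thm:local} gives $g\in S$ with $\|f+g\|=2$. Otherwise Lemma \ref{lem:gap} gives a gap $(x,y)$ with $\|f[x,y]\|>1-\ep$. Put $z=f[x,y]/\|f[x,y]\|$. By hypothesis some $g\in S$ satisfies $\|z+g[x,y]\|>2-\ep$. Then $\|f+g\|>2-2\ep$.

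\emph{Necessity in (2).} Let $(x,y)$, $u$ and $\alpha$ be as above. Let $\mu\in S_{\F(M)\pten X}$, and consider a slice $\{v\in B_X:x^*(v)>1-\beta\}$ with $x^*\in S_{X^*}$. Fix $0<\eta<\min\{\alpha,\beta\}/2$. By the Daugavet property there is $\mu'$ in the unit ball with $(u\otimes x^*)(\mu')>1-\eta$ and $\|\mu+\mu'\|>2-\eta$. Let $h\in S_{\Lip(M,X^*)}$ norm $\mu+\mu'$. Then $h(\mu)>1-\eta$ and $h(\mu')>1-\eta$, so $\|h+u\otimes x^*\|>2-2\eta$. Choose $p\neq q$ and $v\in B_X$ with
\[
\langle h[p,q],v\rangle+u[p,q]\,x^*(v)>2-2\eta.
\]
Replacing $(p,q,v)$ by $(q,p,-v)$ if necessary, we may assume that $u[p,q]\geq0$. Then each of $\langle h[p,q],v\rangle$, $u[p,q]$ and $x^*(v)$ exceeds $1-2\eta$. So $v$ lies in the given slice and, by \eqref{eq:expose},
\[
\|\mu+J_{xy}v\|\geq h(\mu)+\langle h[x,y],v\rangle>2-3\eta-\ep>2-3\ep.
\]

\emph{Sufficiency in (2).} Let $\mu\in S_{\F(M)\pten X}$, and let $S$ be the slice on which a given $f\in S_{\Lip(M,X^*)}$ exceeds $1-\beta$. We may assume that $\ep<\beta<1$. If $f$ is local, Theorem \ref{thm:local} gives $h\in S_{\Lip(M,X^*)}$ with $h(\mu)>1-\ep$ and $\|f+h\|=2$. Take $\mu'$ in the unit ball with $(f+h)(\mu')>2-\ep$. Then $\mu'\in S$ and $\|\mu+\mu'\|\geq h(\mu+\mu')>2-2\ep$.

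If $f$ is not local, take a gap $(x,y)$ with $\|f[x,y]\|>1-\beta$. Then $\{v\in B_X:J_{xy}v\in S\}$ is a slice of $B_X$. By hypothesis it contains $v$ with $\|\mu+J_{xy}v\|>2-\ep$.
\end{proof}

In particular, for targets without the Daugavet property there is nothing between the weakest and the strongest conclusion.

\begin{corollary}\label{cor:necessary}
Let $M$ be complete and suppose that $X$ fails the Daugavet property. The following are equivalent.
\begin{enumerate}
\item $M$ is length.
\item $\Lip(M,X)$ has the $\omega$-perfect Daugavet property.
\item $\Lip(M,X)$ has the Daugavet property.
\item $\F(M)\pten X$ has the Daugavet property.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{main:length} and \ref{main:char}, (1) implies the other assertions. Clearly (2) implies (3). If $M$ is not length, it has a gap $(x,y)$ by \cite{am}. Choose $z\in S_X$, a slice $S$ of $B_X$ and $\ep>0$ such that $\|z+v\|\leq2-\ep$ for all $v\in S$. The operator $E_{xy}$ maps the unit ball onto $B_X$, so $\{g\in B_{\Lip(M,X)}:E_{xy}g\in S\}$ is a slice. On it, $\|z+E_{xy}g\|\leq2-\ep$. Similarly, $\|J_{xy}z+J_{xy}v\|\leq2-\ep$ for $v\in S$. So neither operator is a Daugavet centre, and (3) and (4) fail by Theorem \ref{main:char}.
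\end{proof}

\section{Domains which preserve the Daugavet property}\label{sec:bridge}

The main point in Theorem \ref{main:bridge} is to construct a bad target from a gap which is not a bridge. We first find a route from $x$ to $y$ which avoids the gap.

\begin{lemma}\label{lem:detour}
Suppose that $x\neq y$ and that $(x,y)$ is not a bridge. Then there are points $x=p_0,p_1,\dots,p_n=y$, with consecutive points distinct, and $\varphi_1,\dots,\varphi_n\in S_{\Lip(M)}$ such that
\[
\varphi_i[p_{i-1},p_i]=1\qquad\text{and}\qquad|\varphi_i[x,y]|<1\qquad(1\leq i\leq n).
\]
\end{lemma}

\begin{proof}
Call a pair $(p,q)$ of distinct points a \emph{detour} if
\[
d(p,q)<d(x,y)+\min\{d(p,x)+d(y,q),\ d(p,y)+d(x,q)\}.
\]
Let $A$ consist of $x$ and all points that can be reached from $x$ by a finite chain of detours. Suppose that $y\notin A$, and let $p\in A$, $q\notin A$. Since $(p,y)$ is not a detour, $d(p,y)=d(p,x)+d(x,y)$. Hence $d(p,y)+d(x,y)+d(x,q)>d(p,q)$. As $(p,q)$ is not a detour either, we get $d(p,q)=d(p,x)+d(x,y)+d(y,q)$. So $(x,y)$ is a bridge, contrary to the assumption. Thus a chain of detours joins $x$ to $y$.

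Given a detour $(p,q)$ and $0<t<d(x,y)$, consider the $1$-Lipschitz function
\[
\varphi(z)=\min\{d(z,q),\ d(z,x)+t+d(y,q),\ d(z,y)+t+d(x,q)\}.
\]
We have $\varphi(q)=0$, and $\varphi(p)=d(p,q)$ if $t$ is close enough to $d(x,y)$. Moreover,
\[
\varphi(x)=\min\{d(x,q),t+d(y,q)\},\qquad\varphi(y)=\min\{d(y,q),t+d(x,q)\},
\]
so $|\varphi(x)-\varphi(y)|\leq t$. It remains to subtract $\varphi(0)$.
\end{proof}

Let $\widehat M$ be obtained from $M$ by joining each two distinct points $p,q$ by an \emph{edge}, that is, an interval of length $d(p,q)$. Give it the path metric. It is a length space which contains $M$ isometrically. A function on $\widehat M$ is $L$-Lipschitz if and only if it is $L$-Lipschitz on each edge with respect to arc length. We extend every function in $\Lip(M)$ affinely along the edges, which does not change its norm.

The spaces $\Lip(\widehat M)$ and $\F(\widehat M)$ have the Daugavet property. Even so, the next proposition shows that maps into $\F(\widehat M)$ can be rigid at the gap.

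\begin{proposition}\label{prop:rigid}
Let $(x,y)$ be a gap of $M$ which is not a bridge. There are a norm-one element $\mu\in\F(M)\pten\Lip(\widehat M)$ and $\beta\in(0,1)$ with the following properties.
\begin{enumerate}
\item The map $\iota\colon M\to\F(\widehat M)$, $\iota(p)=\delta_p$, satisfies $\iota(\mu)=1$.
\item If $g\in B_{\Lip(M,\Lip(\widehat M)^*)}$ and $g(\mu)>1-\beta$, then $\|g[x,y]-m_{xy}\|\leq1/2$ in $\Lip(\widehat M)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p_i$ and $\varphi_i$ from Lemma \ref{lem:detour}, and let $u$ be an exposing function for $(x,y)$. Fix $0<r\leq1/6$ with $|\varphi_i[x,y]|\leq1-2r$ for all $i$. Let $\alpha$ satisfy \eqref{eq:expose} for this $r$. Put $\Lambda=\sum_id(p_{i-1},p_i)/d(x,y)$, and choose $\eta>0$ with
\[
\eta\Big(\frac{2\Lambda}r+\frac2\alpha+1\Big)\leq r.
\]
Define $\beta=\eta/(n+1)$ and
\[
\mu=\frac1{n+1}\Big(m_{xy}\otimes u+\sum_{i=1}^nm_{p_{i-1}p_i}\otimes\varphi_i\Big).
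\]
Then $\|\mu\|\leq1$ and $\iota(\mu)=1$, so $\|\mu\|=1$.

Let $g$ be as in (2). Put $v=g[x,y]$ and $v_i=g[p_{i-1},p_i]$. These functionals have norm at most $1$, and
\begin{equation}\label{eq:cycle}
v(u)>1-\eta,\qquad v_i(\varphi_i)>1-\eta,\qquad v=\sum_{i=1}^n\frac{d(p_{i-1},p_i)}{d(x,y)}\,v_i.
\end{equation}
Call the edge between $p$ and $q$ \emph{near} if $|u[p,q]|>1-\alpha$. For a suitable order of its endpoints, a near edge satisfies $\|m_{pq}-m_{xy}\|<r$. In particular, each $\varphi_i$ has slope at most $1-r$ in absolute value on the near edges.

Fix $\psi\in B_{\Lip(\widehat M)}$ and put $a=\psi[x,y]$. On each near edge, let $\psi_0$ be $\psi$ minus the affine function with the same values at the endpoints. On all other edges let $\psi_0=0$. Then $\psi_0$ is $2$-Lipschitz and vanishes on $M$. Put $\psi_1=\psi-\psi_0-au$.

Checking edge by edge, we see that $\|\varphi_i\pm\frac r2\psi_0\|\leq1$. By \eqref{eq:cycle} this gives $|v_i(\psi_0)|\leq2\eta/r$, and hence
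\[
|v(\psi_0)|\leq2\Lambda\eta/r.
\]
On a near edge, $\psi_1$ is affine with slope $(\psi-au)(m_{pq}-m_{xy})$, which is at most $2r$ in absolute value. On any other edge, $\psi_1$ is $2$-Lipschitz and $u$ is $(1-\alpha)$-Lipschitz. Therefore $\|u\pm\frac\alpha2\psi_1\|\leq1+\alpha r$, and \eqref{eq:cycle} gives
\[
|v(\psi_1)|\leq2r+2\eta/\alpha.
\]
Finally, $|v(au)-a|\leq\eta$. Adding the three estimates, we obtain $|v(\psi)-\psi[x,y]|\leq3r\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bridge}]
Suppose that (1) fails at a gap $(x,y)$, and take $\mu$ and $\beta$ from Proposition \ref{prop:rigid}.

For $X=\F(\widehat M)$, the set $\{g\in B_{\Lip(M,X)}:g(\mu)>1-\beta\}$ contains $\iota$, so it is a slice. On it, $\|-m_{xy}+E_{xy}g\|\leq1/2$. Thus $E_{xy}$ is not a Daugavet centre, and (2) fails by Theorem \ref{main:char}.

For $X=\Lip(\widehat M)$, consider the slice $S=\{\psi\in B_X:\psi[x,y]<-1/2\}$. Suppose that $\|\mu+J_{xy}\psi\|>2-\beta$ for some $\psi\in S$. A norming $g\in S_{\Lip(M,X^*)}$ then satisfies $g(\mu)>1-\beta$ and $\langle g[x,y],\psi\rangle>0$. But Proposition \ref{prop:rigid} gives $\langle g[x,y],\psi\rangle\leq\psi[x,y]+1/2<0$. So $J_{xy}$ is not a Daugavet centre, and (3) fails.

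Conversely, assume (1) and let $X$ have the Daugavet property. Let $(x,y)$ be a gap, and let $A$ be as in the definition of a bridge. By Theorem \ref{main:char} it suffices to show that $E_{xy}$ and $J_{xy}$ are Daugavet centres. The function $u=d(x,y)(1_A-1_A(0))$ has norm one and $u[x,y]=1$. For a Banach space $Z$, $g\in B_{\Lip(M,Z)}$ and $v\in B_Z$, put
\[
g^v=g+u\otimes(v-g[x,y]).
\]
Then $g^v[x,y]=v$, and $g^v-g$ is constant on $A$ and on $M\setminus A$. For $p\in A$ and $q\notin A$ we have
\[
g^v(p)-g^v(q)=(g(p)-g(x))+d(x,y)v+(g(y)-g(q)),
\]
which has norm at most $d(p,q)$. Hence $\|g^v\|\leq1$.

Let $S$ be a slice of $B_{\Lip(M,X)}$, $g\in S$, $z\in S_X$ and $\ep>0$. The map $v\mapsto g^v$ is affine and continuous, and sends $g[x,y]$ to $g$. So $\{v\in B_X:g^v\in S\}$ is a slice of $B_X$, and it contains $v$ with $\|z+v\|>2-\ep$. As $E_{xy}g^v=v$, the operator $E_{xy}$ is a Daugavet centre.

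Now let $\mu\in S_{\F(M)\pten X}$ and let $S$ be a slice of $B_X$. Take $h\in S_{\Lip(M,X^*)}$ with $h(\mu)=1$. Let $w\in B_X$ be the image of $\mu$ under the contraction $m\otimes v\mapsto u(m)v$. By the Daugavet property of $X$ there is $v\in S$ with $\|w+v\|>\|w\|+1-\ep$. If $x^*\in S_{X^*}$ norms $w+v$, then $x^*(w)>\|w\|-\ep$ and $x^*(v)>1-\ep$. Therefore
\[
\|\mu+J_{xy}v\|\geq h^{x^*}(\mu+J_{xy}v)=1+x^*(w)-\langle h[x,y],w\rangle+x^*(v)>2-2\ep.
\]
So $J_{xy}$ is a Daugavet centre too.
\end{proof}

We close with the smallest example. It shows that the criterion of Theorem \ref{main:char} cannot be expressed by a property of $M$ and the Daugavet property of $X$ alone.

\begin{example}\label{ex:triangle}
Let $M$ consist of three points at mutual distance $1$. Every pair is a gap and none is a bridge. The space $\widehat M$ is a circle of length $3$. Hence $\Lip(\widehat M)$ is the hyperplane $H$ of mean-zero functions in $L_\infty[0,3]$, and $\F(\widehat M)$ is the quotient $Q$ of $L_1[0,3]$ by the constants. Both have the Daugavet property, while $\Lip(M,Q)$ and $\F(M)\pten H$ fail it by the proof of Theorem \ref{main:bridge}. On the other hand, $\Lip(M,C[0,1])=C([0,1],\Lip(M))$ has the Daugavet property, as does every space $C([0,1],E)$ (see \cite{wer}).
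\end{example}

\end{document}
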